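\documentclass[amsmath,amssymb,prx]{revtex4-2}
\usepackage{amsthm,bm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact topological transition in weakly monitored free fermions under partial post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a free-fermion chain in which two non-commuting sets of weak measurements compete, and condition its quantum trajectories on a range of detector readouts. When the selection exceeds an explicit threshold, we prove that the topological transition lies exactly at equal measurement rates. For any unequal rates, however close, the trajectories obey an area law, and the topological entanglement entropy of an individual trajectory is $0$ or $\ln 2$ up to an error whose mean vanishes with the system size. The proof allows for random unitary dynamics and excludes an intermediate entangled phase in an explicit region of parameters. We also prove that the purification rate of the trajectories lies within a factor of two of the gap of an Ashkin--Teller transfer matrix, at every system size. Combined with the known solution of that model, this gives a line of critical points along which the exponent $\nu$ decreases continuously from $1$ to $2/3$. No replica limit is taken. The limit without any post-selection is not covered.
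\end{abstract}
\maketitle

\section{Introduction}

A many-body system under observation follows a random quantum trajectory, whose entanglement can change sharply with the measurement rate~\cite{MIPT}. Measurements alone can produce such a transition if they do not commute. In a Majorana chain, projective measurements of odd and even bonds favour two topologically distinct states. The transition between them is bond percolation, with correlation length exponent $\nu=4/3$~\cite{projective}.

Weak measurements admit no such mapping. Kells, Meidan and Romito~\cite{KMR} found numerically that they also give two area-law phases, distinguished by the mean topological entanglement entropy, with $\nu\approx5/3$. Their duality argument places the transition at equal rates, provided that there is only one. They further introduced partial post-selection, in which only readouts above a cutoff are kept, to connect these phases with the winding numbers of a non-Hermitian Hamiltonian.

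The unconditioned dynamics has since been described by nonlinear sigma models, in which unitary evolution opens an intermediate phase with $\ln^2L$ entanglement~\cite{Fava,Fan}. Recent simulations of the measurement-only transition give $\nu\simeq1.80$~\cite{Fan}. Invariants and edge modes of individual trajectories have been studied in Refs.~\cite{topology}. For partial post-selection, the most complete theory that we know of is that of Leung, Meidan and Romito~\cite{Leung}. Using two replicas in place of the replica limit, supported by numerics, they concluded that the Ising universality of the fully post-selected chain survives weak stochasticity. They also found a sub-volume phase in the presence of unitary noise.

Three questions remain open between the two limits of post-selection. The first is whether there is a single transition. The second is whether the topological entropy is quantized on individual trajectories, and the third is the value of $\nu$.

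In this work we answer them above an explicit selection threshold. The averaged evolution is then an Ashkin--Teller model, the same one that Hauser, Lavasani, Vijay and Fisher obtained for forced measurements with dephasing~\cite{Hauser}. Averaged states under post-selection were also studied in Ref.~\cite{Ziereis}. An averaged state determines only observables that are linear in the density matrix. Our contribution is to control the nonlinear properties of the pure trajectories behind it, arbitrarily close to the transition.

\section{Model}

We take an open chain of $L$ sites, with $L$ a multiple of four, and Majorana operators $\chi_1,\dots,\chi_{2L}$. The measured operators are $M_e=-i\chi_e\chi_{e+1}$, with projectors $\Pi_e=(1+M_e)/2$. In Jordan--Wigner spins,
\begin{equation}
M_{2j-1}=Z_j,\qquad M_{2j}=X_jX_{j+1}.
\end{equation}
Up to sign conventions these are the site and Kitaev-mode occupations of Ref.~\cite{KMR}. They are measured at rates $\kappa_e=\gamma$ on odd bonds and $\kappa_e=\alpha$ on even bonds.

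A time step of duration $\tau>0$ acts first on all odd bonds and then on all even bonds. On bond $e$ it applies
\begin{equation}
\left[\sqrt{g(x-\lambda_e)}\,\Pi_e+\sqrt{g(x+\lambda_e)}\,(1-\Pi_e)\right]e^{-i\theta M_e},
\qquad \lambda_e^2=4\kappa_e\tau .
\end{equation}
Here $x$ is the readout and $g$ is the standard normal density. The angle $\theta$ is a centred Gaussian variable of variance $J^2\tau$, drawn independently each time. At $J=0$ this is the time-discretized measurement-only model of Ref.~\cite{KMR}. For $J\ne0$ it includes the unitary noise of Refs.~\cite{Fava,Leung}.

Post-selection assigns a weight $f_e(x)\ge0$ to each readout. Let $K$ be the product of all operators applied in $T$ steps. Let $\int$ denote the average over the angles together with the integral over the readouts with weight $\prod f_e(x)\,dx$. The ensemble average of a function $F$ of the trajectory is
\begin{equation}
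\overline F=\frac{\int\|K\psi_0\|^2\,F}{\int\|K\psi_0\|^2}.
\label{eq:ensemble}
\end{equation}
We have two weights in mind. The cutoff $f_e=\mathbf 1_{x>r_c}$ is that of Ref.~\cite{KMR}. The exponential weight $f_e=e^{\zeta\lambda_ex/2}$ gives the shifted Gaussian readouts of Ref.~\cite{Leung}. It interpolates between no selection at $\zeta=0$ and full selection as $\zeta\to\infty$.

Equation~\eqref{eq:ensemble} is the ensemble obtained by discarding the runs that fail the selection. A simulation that renormalizes the truncated distribution after each readout samples a different ensemble, which we do not treat.

We write $\ket{\Uparrow},\ket{\Downarrow}$ for the states with all $X_j=+1$ or all $X_j=-1$. The Kitaev states $\ket\pm=(\ket\Uparrow\pm\ket\Downarrow)/\sqrt2$ have parity $\mathcal P=\prod_jZ_j=\pm1$. A trajectory started from $\ket+$ remains Gaussian, with covariance matrix $G_{ab}=-i\langle\chi_a\chi_b\rangle$ for $a\neq b$. Following Ref.~\cite{KMR}, we cut the chain into consecutive quarters $A,B,D,C$ and define, for each trajectory,
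\begin{equation}
S^{\rm top}=S_{AB}+S_{BC}-S_B-S_{ABC},
\end{equation}
where $S_X$ is the fermionic entanglement entropy of region $X$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on the measurement parameters, including $\tau$, but not on $L$ or $T$.

\subsection{The averaged evolution}

Integrating over one readout and one angle gives the map
\begin{equation}
\rho\mapsto q_+\Pi\rho\Pi+q_-(1-\Pi)\rho(1-\Pi)+q_0\big[\Pi\rho(1-\Pi)+(1-\Pi)\rho\Pi\big],
\label{eq:map}
\end{equation}
where $q_\pm=\int f(x)g(x\mp\lambda)\,dx$ and $q_0=e^{-\lambda^2/2-2J^2\tau}\int f(x)g(x)\,dx$. Each type of bond is described by two numbers,
\begin{equation}
\beta=\ln\frac{q_0}{q_-},\qquad \mu=\ln\frac{q_+q_-}{q_0^2}.
\end{equation}
The Cauchy--Schwarz inequality gives $\mu\ge0$. The selection threshold is $\beta>0$: the disfavoured eigenstate must be suppressed faster than the coherence between the two eigenstates.

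For $\alpha\ne\gamma$, call the bonds with the larger rate strong (s) and the others weak (w). Our hypothesis is
\begin{equation}
0<\beta_{\rm w}<\beta_{\rm s},\qquad \mu_{\rm w}\le\mu_{\rm s}.
\label{eq:H}
\end{equation}

The map \eqref{eq:map} equals $q_-[\rho+u(\Pi\rho+\rho\Pi)+v\,\Pi\rho\Pi]$, with
\begin{equation}
u=e^\beta-1,\qquad 1+2u+v=e^{2\beta+\mu}.
\end{equation}
Thus $\beta>0$ gives $u>0$ and $v\ge u^2$. Let $\mathcal T$ be the averaged map for one time step. Expanding it on every bond writes $\mathcal T^T(\rho)$ as a positive combination of terms $A_1\rho A_2^\dagger$, where $A_1,A_2$ are products of projectors.

In the basis $\sigma_j=X_j$, an even projector forces $\sigma_j=\sigma_{j+1}$. An odd projector has all four matrix elements equal to $1/2$, so it disconnects a spin from its past. On the space-time square lattice, call a horizontal edge open in colour $i$ if $A_i$ contains the corresponding even projector. Call a vertical edge closed in colour $i$ if $A_i$ contains the corresponding odd projector. This defines two edge configurations $\omega_1,\omega_2$, with $1$ for open and $0$ for closed.

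Spins are constant on open clusters. Summing over them gives the weight
\begin{equation}
2^{k(\omega_1)+k(\omega_2)}\prod_eW_e,\qquad
\big(W^{00},\,W^{10}{=}W^{01},\,W^{11}\big)=
\begin{cases}(1,\;u,\;v)&\text{horizontal},\\ (v/4,\;u/2,\;1)&\text{vertical},\end{cases}
\label{eq:RC}
\end{equation}
where $k$ counts clusters. This is the random-cluster form of the Ashkin--Teller model~\cite{ATRC}.

In the even-parity sector we may instead use $\sigma_j=Z_1\cdots Z_j$, with $\sigma_0=\sigma_L=1$. This gives Eq.~\eqref{eq:RC} with the roles of odd and even bonds exchanged. We call the basis in which the strong bonds are horizontal the \emph{ordered basis}.

A dual edge is open when the edge that it crosses is closed. Let $\Lambda_n$ denote a ball of radius $n$ in the graph distance.

\begin{lemma}\label{lem:decay}
Assume Eq.~\eqref{eq:H}. With the weak bonds horizontal and wired boundary conditions on $\Lambda_{2n}$, the centre is joined to $\partial\Lambda_n$ in a given colour with probability at most $Ce^{-cn}$. With the strong bonds horizontal, the same bound holds for dual paths, whatever the configuration outside $\Lambda_{2n}$.
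\end{lemma}

For isotropic couplings, sharpness of the Ashkin--Teller transition is known~\cite{ADG}. Appendix~\ref{app:decay} adapts the method of Ref.~\cite{DRT} to the weights needed here.

\section{Results}

We first determine the entanglement of the trajectories for all unequal rates, and then apply the result to unitary noise. Finally we relate the purification of the trajectories to a spectral gap, from which the critical exponents follow.

\subsection{The measurement-induced topological transition}

\begin{theorem}\label{thm:phase}
Assume Eq.~\eqref{eq:H} and take $\psi_0=\ket+$. For $\alpha<\gamma$ set $n_{\rm top}=0$ and $d(a,b)=|a-b|$. For $\alpha>\gamma$ set $n_{\rm top}=1$ and $d(a,b)=\min(|a-b|,\,2L-|a-b|)$. There are $c,C>0$ such that, for $L\le T\le e^{cL}$:
\begin{enumerate}
\item[(a)] $\overline{|G_{ab}|}\le C\exp[-c\,d(a,b)^{1/5}]$ for all $a,b$;
\item[(b)] $\overline{S_X}\le C$ for every interval $X$;
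\item[(c)] $\overline{|S^{\rm top}-n_{\rm top}\ln2|}\le C\exp(-cL^{1/5})$.
\end{enumerate}
\end{theorem}

The absolute value in (c) is inside the average. By Markov's inequality, the fraction of trajectories on which $S^{\rm top}$ deviates from $n_{\rm top}\ln 2$ by any fixed amount tends to zero. The integer $n_{\rm top}$ is the winding number of the fully post-selected measurement-only chain~\cite{KMR}.

The link between the trajectories and the averaged state is the following inequality. Let $P(\sigma)\propto\int|\braket{\sigma|K|\psi_0}|^2$ be the distribution of the final spins in the ordered basis. Suppose that $O\ket\sigma$ equals $\ket{\sigma^I}$ up to a phase, where $\sigma^I$ is $\sigma$ reversed on an interval $I$. Then
\begin{equation}
\overline{|\langle O\rangle|}\le\sum_\sigma\sqrt{P(\sigma)P(\sigma^I)}\le2\sqrt{P\Big(\sum_{j\in I}\sigma_j\le0\Big)} .
\label{eq:flip}
\end{equation}
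For the first step, the factor $\|K\psi_0\|^2$ in Eq.~\eqref{eq:ensemble} cancels the normalization of $\langle O\rangle$. We then expand in $\sigma$ and apply Cauchy--Schwarz to the integral over records. For the second step, at least one of $\sigma,\sigma^I$ has a non-positive sum on $I$, and we apply Cauchy--Schwarz to each of the two cases. The middle expression is a classical version of the fidelity correlator of Ref.~\cite{Lessa}.

The operator $\chi_a\chi_b\propto M_aM_{a+1}\cdots M_{b-1}$ has the required form, with $|I|\ge(b-a-1)/2$. Localization of the trajectories therefore reduces to a large-deviation estimate in a classical model. We prove that estimate in Appendix~\ref{app:spins}, and complete the proof of Theorem~\ref{thm:phase} in Appendix~\ref{app:entropy}.

We now check the hypothesis for the cutoff of Ref.~\cite{KMR} at $J=0$. Let $Q(x)=\int_x^\infty g$ and $H=g/Q$. Then $q_\pm=Q(r_c\mp\lambda)$ and $q_0=e^{-\lambda^2/2}Q(r_c)$. Both $\beta$ and $\mu$ vanish at $\lambda=0$, and
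\begin{equation}
\frac{d\beta}{d\lambda}=H(r_c+\lambda)-\lambda,\qquad
\frac{d\mu}{d\lambda}=2\lambda+H(r_c-\lambda)-H(r_c+\lambda).
\end{equation}
We have $H(x)>\max(x,0)$, so $H'=H(H-x)>0$. Also $H'<1$, because $1-H'$ is the variance of a truncated Gaussian. Both derivatives are therefore positive if $r_c\ge0$, or if $\lambda<H(r_c)$. Theorem~\ref{thm:phase} thus applies to all $\alpha\ne\gamma$ when $r_c\ge0$, and to \emph{every finite cutoff} once the time step is small enough.

\subsection{Competing measurements with unitary noise}

For the exponential weight the Gaussian integrals give
\begin{equation}
\beta_e=2\tau\big[(\zeta-1)\kappa_e-J^2\big],\qquad \mu_e=4\tau(\kappa_e+J^2).
\end{equation}
Hence Eq.~\eqref{eq:H} holds for every $\alpha\neq\gamma$ and every $\tau>0$ in the region
\begin{equation}
(\zeta-1)\min(\alpha,\gamma)>J^2 .
\label{eq:region}
\end{equation}
At $J=0$ this is the whole range $1<\zeta<\infty$.

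Inside the region \eqref{eq:region}, the two area-law phases meet directly at $\alpha=\gamma$. Without post-selection, the sigma model predicts that unitary noise separates them by an entangled phase~\cite{Fava}. Theorem~\ref{thm:phase} shows that in the ensemble \eqref{eq:ensemble} any such phase, including the sub-volume phase of Ref.~\cite{Leung}, is confined to $J^2\ge(\zeta-1)\min(\alpha,\gamma)$.

\subsection{From stochastic purification to the Ashkin--Teller spectrum}

To probe the critical region we entangle the Majorana edge qubit with a reference qubit~\cite{GH}, starting from $(\ket+\ket0+\ket-\ket1)/\sqrt2$. Let $w_\pm=\|K\ket\pm\|^2$. Parity is conserved, so the reference has eigenvalues $w_\pm/(w_++w_-)$. Its concurrence with the chain is
\begin{equation}
\mathcal C=\frac{2\sqrt{w_+w_-}}{w_++w_-},\qquad\text{with mean}\qquad
\overline{\mathcal C}=\frac{2\int\sqrt{w_+w_-}}{\int(w_++w_-)} .
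\end{equation}
This is a nonlinear function of the trajectory.

The map $\mathcal T$ conserves the parities $p,p'$ of ket and bra separately. Let $\Lambda^{pp'}$ be its largest eigenvalue in each sector. The Ashkin--Teller gap is $m_L=\ln(\Lambda^{++}/\Lambda^{+-})$.

\begin{theorem}\label{thm:gap}
Suppose that $\beta>0$ on both types of bond. For every $L$, each limit point $\Gamma_L$ of $-T^{-1}\ln\overline{\mathcal C}$ as $T\to\infty$ satisfies
\begin{equation}
\tfrac12\,m_L\le\Gamma_L\le m_L .
\label{eq:sandwich}
\end{equation}
Under Eq.~\eqref{eq:H}, $m_L\ge c$ for $\alpha<\gamma$, and $m_L\le Ce^{-cL}$ for $\alpha>\gamma$.
\end{theorem}

\begin{proof}
In the $Z$ basis, $\mathcal T$ has non-negative entries and a positive diagonal. It is irreducible in each sector, because $u>0$ lets it flip neighbouring spins of the ket and of the bra separately. The states $\ket\pm$ have positive components in their sectors. By the Perron--Frobenius theorem, $\int w_p$ is of order $(\Lambda^{pp})^T$, with constants that may depend on $L$. Likewise
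\begin{equation}
\mathcal Z_{pp'}=\bra p\mathcal T^T(\ket p\bra{p'})\ket{p'}
\end{equation}
is of order $(\Lambda^{pp'})^T$, and ${\rm Tr}[X_1\mathcal T^T(\ket+\bra-)]$ is of order $(\Lambda^{+-})^T$.

For a product $A$ of projectors, $\braket{\pm|A|\pm}=\braket{\Uparrow|A|\Uparrow}\pm\braket{\Downarrow|A|\Uparrow}$. The second term vanishes if an open path joins the first and last rows, and equals the first term otherwise. So $\braket{-|A|-}$ is $\braket{+|A|+}$ times the indicator of such a crossing. Hence $\mathcal Z_{--}\le\mathcal Z_{+-}\le\mathcal Z_{++}$, and $\Lambda^{--}\le\Lambda^{+-}\le\Lambda^{++}$.

Two applications of Cauchy--Schwarz give
\begin{equation}
{\rm Tr}[X_1\mathcal T^T(\ket+\bra-)]=\int\braket{-|K^\dagger X_1K|+}
\le\int\sqrt{w_+w_-}\le\Big(\int w_+\int w_-\Big)^{1/2}.
\end{equation}
Dividing by $\int(w_++w_-)$, which is of order $(\Lambda^{++})^T$, proves Eq.~\eqref{eq:sandwich}.

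The ratio $\mathcal Z_{+-}/\mathcal Z_{++}$ is the probability of a vertical crossing in one colour, with the first and last rows wired and the sides free. For $\alpha<\gamma$, a crossing joins some site of the middle row to distance $T/5$. By Lemma~\ref{lem:decay} this has probability at most $CLe^{-cT}$, so $m_L\ge c$.

For $\alpha>\gamma$, the crossing fails only if a dual path joins the two sides. Such a path passes the central column at some height, and each height contributes probability at most $Ce^{-cL}$. The FKG inequality (Appendix~\ref{app:decay}) bounds the crossing probability below by $(1-Ce^{-cL})^{T+1}$ for large $L$. Hence $m_L\le Ce^{-cL}$.
\end{proof}

The edge qubit is thus purified at a finite rate in the trivial phase, and survives for an exponentially long time in the topological phase.

Equation~\eqref{eq:sandwich} holds with the same constants throughout the critical region, so $\Gamma_L$ has the critical exponents of $m_L$. To identify them, use the standard map to a spin chain of length $2L$~\cite{AT,Hauser}. The actions of $M_e$ on ket and bra become $s^x_es^x_{e+1}$ and $s^y_es^y_{e+1}$, in alternating order, where the $s$ are Pauli matrices. The map \eqref{eq:map} then becomes a six-vertex gate with weights $q_0$, $(q_+-q_-)/2$ and $(q_++q_-)/2$.

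At $\alpha=\gamma$ this six-vertex model is homogeneous. Its anisotropy, in the sign convention of the antiferromagnetic XXZ chain, is
\begin{equation}
\Delta=\frac{q_+q_--q_0^2}{q_0(q_+-q_-)}=\frac{\sinh(\mu/2)}{\sinh(\beta+\mu/2)} .
\end{equation}
The threshold $\beta>0$ is exactly the critical range $0\le\Delta<1$. The difference $\alpha-\gamma$ staggers the gates and is the thermal field of the Ashkin--Teller model.

We now quote the exact solution of that model~\cite{AT}. It rests on the Bethe ansatz and bosonization, and is not used in either theorem. It gives $m_L\propto1/L$ at criticality and a thermal scaling dimension $\pi/[2\arccos(-\Delta)]$. The monitored chain therefore has dynamical exponent $z=1$ and
\begin{equation}
\nu=\frac{\pi+2\arcsin\Delta}{\pi+4\arcsin\Delta}.
\label{eq:nu}
\end{equation}
On the trivial side the purification rate vanishes as $(\gamma-\alpha)^\nu$. On the topological side $\ln\Gamma_L\simeq-L/\xi$, with $\xi\propto(\alpha-\gamma)^{-\nu}$.

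For the exponential weight,
\begin{equation}
\Delta=\frac{\sinh[2\tau(\gamma+J^2)]}{\sinh(2\tau\zeta\gamma)}\;\xrightarrow{\ \tau\to0\ }\;\frac{\gamma+J^2}{\zeta\gamma}.
\end{equation}
As the selection is relaxed, $\nu$ falls continuously from $1$ to $2/3$, and never equals the percolation value. Near full post-selection, $\nu\simeq1-2\Delta/\pi$. Stochasticity is thus exactly marginal in this ensemble. It shifts the Ising exponent at first order, in contrast with the stability suggested by two replicas~\cite{Leung}.

\section{Discussion}

Above the threshold $\beta=0$, we have established the phase diagram of the partially post-selected chain at the level of individual trajectories. There is one transition, at equal rates. On either side the trajectories obey an area law and carry a quantized topological entropy. Their purification rate is fixed up to a factor of two by the Ashkin--Teller gap, which leads to the exponent \eqref{eq:nu}.

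The method does not reach the unconditioned dynamics. There $\Lambda^{--}=\Lambda^{++}$ and the averaged steady state is maximally mixed in each parity sector, so the upper bounds above carry no information. The exponent $\nu\simeq1.80$ of that limit~\cite{Fan} remains a numerical result. We have also not treated the deterministic hopping of Ref.~\cite{KMR}, or the growth of entanglement exactly at $\alpha=\gamma$. The constants in Theorem~\ref{thm:phase} have not been shown to be uniform as $\tau\to0$, and we do not expect the power $1/5$ to be optimal.

\appendix

\section{Exponential decay in the averaged model}
\label{app:decay}

We prove Lemma~\ref{lem:decay}. The weights \eqref{eq:RC} are positive and satisfy $W^{00}W^{11}\ge W^{10}W^{01}$, because $v\ge u^2$. The factor $2^k$ is log-supermodular on any graph. The measure therefore satisfies the FKG lattice condition, as does its marginal on one colour. The usual positive correlations, comparison of boundary conditions and infinite-volume limits follow~\cite{Grimmett}.

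Use the coordinates $\bm p=(u,\tilde v)$, where
\begin{equation}
\tilde v=\frac v{1+2u}=\frac{e^{2\beta+\mu}}{2e^\beta-1}-1 .
\end{equation}
The allowed region $u>0$, $\tilde v\ge u^2/(1+2u)$ is convex. For $\beta>0$, $\tilde v$ increases strictly with both $\beta$ and $\mu$. Equation~\eqref{eq:H} thus says that $\bm p_{\rm s}$ exceeds $\bm p_{\rm w}$ in both coordinates.

Write $\phi_{\bm p,\bm p'}$ for the measure with horizontal parameters $\bm p$ and vertical parameters $\bm p'$. By Euler's formula, $2^{k(\omega)}\propto2^{k(\omega^*)+|\omega^*|}$, where $\omega^*$ is the dual configuration and $|\omega^*|$ is its number of open edges. Inserting this in Eq.~\eqref{eq:RC} shows that duality maps $\phi_{\bm p,\bm p'}$ to $\phi_{\bm p',\bm p}$, exchanging free and wired boundary conditions. The second claim of the lemma follows from the first, since every boundary condition dominates the free one.

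\emph{Monotonicity.} Move along a segment on which both coordinates of $\bm p$ increase and both coordinates of $\bm p'$ decrease, with parameter $s$. We claim that for every increasing function $F$,
\begin{equation}
\frac d{ds}\phi(F)\ge c\sum_e{\rm Cov}\big(F,\omega_1(e)\big)\ge 0.
\label{eq:russo}
\end{equation}
Fix a horizontal edge. Let $\pi_{ij}$ be the probability of its state $ij$, and $F_{ij}$ the conditional mean of $F$. Then $F_{ij}\ge F_{00}$. Put $D=\phi(F)-F_{00}\ge0$, and let $\mathbf 1_{\rm one}$ indicate the states $10$ and $01$. Since ${\rm Cov}(F,\mathbf 1_{ij})=\pi_{ij}(F_{ij}-F_{00}-D)$, we have
\begin{equation}
{\rm Cov}(F,1-\mathbf 1_{00})=\pi_{00}D,\qquad
{\rm Cov}(F,\mathbf 1_{\rm one})\ge-2u\,\pi_{00}D,\qquad
{\rm Cov}(F,\omega_1(e))\le D .
\end{equation}
Here we used $\pi_{10}+\pi_{01}\le2u\pi_{00}$, which holds because opening an edge cannot increase $k$. For the same reason $\pi_{00}\ge1/(1+2u+v)$.

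Let $g_1=\dot u/u>0$ and $g_2=\dot v/v$. The edge contributes $g_1{\rm Cov}(F,\mathbf 1_{\rm one})+g_2{\rm Cov}(F,\mathbf 1_{11})$ to the derivative. If $g_2\ge g_1$, this is at least $g_1\pi_{00}D$, since ${\rm Cov}(F,\mathbf 1_{11})\ge0$. If $g_2<g_1$, it is at least
\begin{equation}
\big[g_2-2u(g_1-g_2)\big]\pi_{00}D=(1+2u)\,\frac{d\ln\tilde v}{ds}\,\pi_{00}D .
\end{equation}
In both cases it is at least $cD$. For a vertical edge, exchange open with closed and $F$ with $-F$. This proves Eq.~\eqref{eq:russo}.

\emph{Sharpness.} Let $\bm p(s)$, $-1\le s\le1$, run linearly from $\bm p_{\rm w}$ to $\bm p_{\rm s}$, and set $\phi_s=\phi_{\bm p(s),\bm p(-s)}$. The lemma concerns $s=-1$. Let $\vartheta_n(s)$ be the wired probability in $\Lambda_{2n}$ that $0\leftrightarrow\partial\Lambda_n$ in $\omega_1$.

Lemma~3.2 of Ref.~\cite{DRT} states that, for a monotonic measure $\phi$ and $F=\mathbf 1_{0\leftrightarrow\partial\Lambda_n}$,
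\begin{equation}
\sum_e{\rm Cov}(F,\omega(e))\ge\frac{n\,\phi(F)[1-\phi(F)]}{4\max_{x\in\Lambda_n}\sum_{k<n}\phi(x\leftrightarrow\partial\Lambda_k(x))}.
\end{equation}
We apply it to $\omega_1$. The sum in the denominator is at most twice its part with $k\le n/2$. By comparison of boundary conditions, it is therefore at most $2\sum_{k<n}\vartheta_k$. Also $1-\vartheta_n\ge c$, since the four edges at the origin may be closed. With Eq.~\eqref{eq:russo} we obtain
\begin{equation}
\vartheta_n'\ge c\,n\,\vartheta_n\Big/\sum_{k<n}\vartheta_k .
\end{equation}
By Lemma~3.1 of Ref.~\cite{DRT}, this inequality implies that there is $s_c\in[-1,1]$ such that $\vartheta_n$ decays exponentially for $s<s_c$, while $\lim_n\vartheta_n>0$ for $s>s_c$.

\emph{Location.} It remains to exclude $s_c=-1$. In that case the wired measure $\phi_{-1/2}$ has an infinite cluster. Multiply the weights of $\phi_0$ by $e^{h(|\omega_1|+|\omega_2|)}$, which keeps the parameters in the allowed region. The free energy is convex in $h$. As for the ordinary random-cluster model~\cite{Grimmett}, the free and wired infinite-volume measures therefore coincide for all but countably many $h$.

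Choose such an $h$ close to zero. By Eq.~\eqref{eq:russo}, the resulting measure and its dual both dominate the wired $\phi_{-1/2}$. By ergodicity and the Burton--Keane argument, both $\omega_1$ and $\omega_1^*$ then have a unique infinite cluster almost surely. Sheffield's non-coexistence theorem (Theorem~1.5 of Ref.~\cite{DRT}) forbids this for any translation-invariant FKG measure on the square lattice. Hence $s_c>-1$, which proves the lemma.

\section{Spins on the final time slice}
\label{app:spins}

\begin{lemma}\label{lem:spins}
Assume Eq.~\eqref{eq:H} and $L\le T\le e^{cL}$. Start from $\ket\Uparrow$ if $\alpha>\gamma$ and from $\ket+$ if $\alpha<\gamma$. For every interval $I$ of $r$ spins in the ordered basis,
\begin{equation}
P\Big(\sum_{j\in I}\sigma_j\le0\Big)\le C\exp(-c\,r^{1/5}).
\end{equation}
\end{lemma}

\begin{proof}
The distribution $P$ is the diagonal of the averaged state, so ket and bra spins agree on the final row, which we call the top. The colours $\omega_1,\omega_2$ thus live on two sheets glued along the top, and clusters are counted in the glued graph. This measure still satisfies the FKG lattice condition.

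For $\alpha>\gamma$ the bottom row is wired to $+1$. For $\alpha<\gamma$ the two side columns are wired to $+1$. We call the rest of the boundary, including the top, free. Given the edges, the wired cluster has spin $+1$ and all other clusters have independent fair signs.

Gluing and wiring only add connections. Lemma~\ref{lem:decay} therefore applies, conditionally on everything outside, to any ball that avoids the free boundary. In particular, a dual vertex at distance $n$ from the free boundary is joined to it by a dual path with probability at most $Ce^{-cn}$.

We may assume that $r$ is large. Put $\ell=\lceil r^{1/5}\rceil$. Mark $N\ge cr/\ell$ sites of $I$ at spacing $3\ell$, leaving between $2\ell$ and $5\ell$ sites at each end.

\emph{A path to the wired boundary.} Let $\mathcal L$ consist of the horizontal segment at depth $\ell$ below the marked sites, and a tail joining this segment to the wired boundary. For $\alpha>\gamma$ the tail descends diagonally to the central column and then runs straight down. For $\alpha<\gamma$ it descends to depth $L/2$ and then runs sideways. Along the tail, the distance to the free boundary grows linearly until it is of order $L$, and then remains so.

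Let $\mathcal N$ be the event that, in both colours, no open dual edge crossing $\mathcal L$ is joined to the free boundary. A union bound gives
\begin{equation}
\Pr(\mathcal N^c)\le Cre^{-c\ell}+CTe^{-cL}\le Ce^{-c\ell},
\end{equation}
provided that the constant in the bound on $T$ is small enough.

\emph{Good sites.} Fix a large integer $R$. Call a marked site $x$ good if, in both colours:
\begin{enumerate}
\item[(i)] the first $R$ vertical edges below $x$ are open;
\item[(ii)] for $R<n\le\ell$, the dual vertex immediately to the right of the $n$th such edge is not joined by a dual path to distance $n/4$.
\end{enumerate}
Both events are increasing. They are determined in the box of half-width $\ell$ and depth $2\ell$ below $x$, and these boxes are disjoint.

Condition on all edges outside the box. Then (ii) has probability at least $1-C\sum_{n>R}e^{-cn}$, which exceeds $1/2$ for large $R$. Event (i) has probability bounded below by a constant depending on $R$. By FKG, $x$ is good with conditional probability at least some $c_0>0$.

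The good sites thus dominate independent trials with success probability $c_0$. Except with probability $Ce^{-c\ell}$, at least $c_0N/2$ marked sites are good and no $\ell$ consecutive marked sites are bad.

\emph{Clusters.} On $\mathcal N$, every good site $x$ is joined to the wired boundary in each sheet. Otherwise a dual path ending on the free boundary would separate $x$ from it. That path would cross either $\mathcal L$ or the vertical segment from $x$ to $\mathcal L$, and both are excluded.

In each sheet, the open path from $x$ to the wired boundary separates the top sites left of $x$ from those right of $x$. No other cluster of the glued graph can therefore contain top sites on both sides of $x$. Each unwired cluster meets $I$ in at most $C\ell^2$ sites.

Given such a configuration, $\sum_I\sigma_j$ is at least $c_0N/2$ plus a sum of independent symmetric terms. The squares of these terms add up to at most $C\ell^2r$. Hoeffding's inequality bounds the probability of a non-positive sum by
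\begin{equation}
\exp\!\big[-cN^2/(\ell^2r)\big]\le\exp(-cr/\ell^4)\le\exp(-c\,r^{1/5}).
\end{equation}
Adding the exceptional probabilities proves the lemma.
\end{proof}

\section{Correlations and entropies of the trajectories}
\label{app:entropy}

We complete the proof of Theorem~\ref{thm:phase}. Write $\epsilon(r)$ for any bound of the form $C\exp(-cr^{1/5})$.

\subsection{Majorana correlations}

For $\alpha<\gamma$, part (a) follows directly from Eq.~\eqref{eq:flip} and Lemma~\ref{lem:spins}.

For $\alpha>\gamma$, add two unmeasured Majoranas $\chi_0,\chi_{2L+1}$, with $M_0=X_1$ and $M_{2L}=X_L$. The spin chain is then the sector of $2L+2$ Majoranas with $\prod_{j=0}^LM_{2j}=1$, and $\mathcal P=\pm i\chi_0\chi_{2L+1}$. The state $\ket\Uparrow$ has $M_e=1$ on all even bonds, so it is Gaussian. Hence $K\ket\Uparrow$ has an orthogonal covariance matrix $\hat G$, with indices $0,\dots,2L+1$.

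Let $\mathbb E_\Uparrow$ denote the average \eqref{eq:ensemble} with $\psi_0=\ket\Uparrow$. Equation~\eqref{eq:flip} and Lemma~\ref{lem:spins} give
\begin{equation}
\mathbb E_\Uparrow|\hat G_{ab}|\le\epsilon(|a-b|).
\label{eq:ext}
\end{equation}
Set $y_a=\hat G_{0a}$ and $y'_a=\hat G_{a,2L+1}$, and let $\varpi=\langle\mathcal P\rangle=\pm\hat G_{0,2L+1}$.

Since $\ket+=(1+\mathcal P)\ket\Uparrow/\sqrt2$, Wick's theorem gives the covariance matrix of $K\ket+$ as
\begin{equation}
G_{ab}=\hat G_{ab}\pm\frac{y_ay'_b-y_by'_a}{1+\varpi},
\end{equation}
with a fixed sign. The weight of this trajectory is $(1+\varpi)\|K\ket\Uparrow\|^2$. Moreover $\mathbb E_\Uparrow\varpi\ge0$, because $\mathcal T$ and $\mathcal P$ have non-negative entries in the $X$ basis. Thus $\overline F\le\mathbb E_\Uparrow[(1+\varpi)F]$ for every $F\ge0$.

For $1\le a<b\le2L$ it follows that
\begin{equation}
\overline{|G_{ab}\mp y_ay'_b|}\le\mathbb E_\Uparrow\big[2|\hat G_{ab}|+|\varpi|+|y_by'_a|\big]\le\epsilon(b-a).
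\label{eq:rankone}
\end{equation}
The last step uses Eq.~\eqref{eq:ext} and the fact that at least one of $b$ and $2L+1-a$ exceeds $L$. Finally, $\overline{|y_ay'_b|}\le\epsilon(\max\{a,2L+1-b\})\le\epsilon(2L-b+a)$. This proves (a).

\subsection{Area law}

For a pure Gaussian state, $S_X=\Phi(G_{X,X^c})$, where $G_{X,X^c}$ is the block of $G$ between $X$ and its complement. Here $\Phi(V)=\frac12\sum_k\eta(s_k)$, the $s_k$ are the singular values of $V$, and $\eta(s)$ is the binary entropy of $(1+\sqrt{1-s^2})/2$.

We have $\eta(0)=0$ and $\eta(1)=\ln2$. Writing $s=1/\cosh t$ gives $\eta'(s)=t/\sinh t\le1$. Mirsky's inequality $\sum_k|s_k(V)-s_k(V')|\le\|V-V'\|_1$ therefore implies
\begin{equation}
|\Phi(V)-\Phi(V')|\le\tfrac12\sum_{a,b}|V_{ab}-V'_{ab}| .
\label{eq:lip}
\end{equation}
Take $V'=0$. For an interval $X$, at most $2n$ pairs $a\in X$, $b\notin X$ have $d(a,b)=n$. Hence $\overline{S_X}\le\sum_nn\,\epsilon(n)\le C$, which is (b).

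\subsection{Topological entanglement entropy}

Arrange the Majoranas on a circle. Label the cuts $C|A$, $A|B$, $B|D$ and $D|C$ by $0,1,2,3$, so that cut $0$ lies between the two ends of the chain. Let $V_i$ be the block of $G$ between the $L/4$ Majoranas on one side of cut $i$ and the $L/4$ on the other. These windows are disjoint.

For each region $X$ entering $S^{\rm top}$, the block $G_{X,X^c}$ is the direct sum of the $V_i$ on its boundary, up to transposition and sign, plus entries with $d(a,b)>L/4$. By (a) and Eq.~\eqref{eq:lip}, these extra entries change the entropy by an amount of mean modulus at most $L^2\epsilon(L/4)\le\epsilon(L)$. With $\Phi_i=\Phi(V_i)$, and up to such errors,
\begin{equation}
S^{\rm top}\simeq(\Phi_0+\Phi_2)+(\Phi_0+\Phi_1+\Phi_2+\Phi_3)-(\Phi_1+\Phi_2)-(\Phi_2+\Phi_3)=2\Phi_0 .
\end{equation}

For $\alpha<\gamma$, every entry of $V_0$ has $d(a,b)>L$. Hence $\overline{\Phi_0}\le\epsilon(L)$.

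For $\alpha>\gamma$, Eqs.~\eqref{eq:rankone} and \eqref{eq:lip} let us replace $V_0$ by the rank-one matrix with entries $\pm y_ay'_b$, where $a\le L/4$ and $b>7L/4$. Its singular value is $s=\|y\|\,\|y'\|$, with the norms restricted to these windows. The rows of $\hat G$ are unit vectors, so
\begin{equation}
0\le1-s\le2\varpi^2+\sum_{a>L/4}y_a^2+\sum_{b\le7L/4}y_b'^2 .
\end{equation}
By Eq.~\eqref{eq:ext} the right side has mean at most $\epsilon(L)$. Since $|\eta(s)-\ln2|\le1-s$, we obtain $\overline{|2\Phi_0-\ln2|}\le\epsilon(L)$. This proves (c).

\end{document}
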